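\documentclass[page-classic]{epl2}
\usepackage{amsmath,amssymb}

\title{Complete solutions and equal-parity level crossings of the quantum Rabi model with $N$ equivalent qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{The quantum Rabi model with any number $N$ of equivalent qubits is solved by an entire G function, a determinant of size $\lceil N/2\rceil$ built from convergent series. Its zeros are proved to be exactly the eigenvalues, regular and exceptional, with their multiplicities. It is then proved that levels of the same parity and the same total spin cross for every $N\ge2$, as Braak predicted for $N=3$. For two qubits these crossings occur only at integer energies $n$, and their number in the parameter plane grows at least as $n^3$. For $N\ge3$ they occur arbitrarily close to any prescribed qubit splitting.}

\begin{document}
\maketitle

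\section{Introduction}

The quantum Rabi model (QRM) couples one qubit to one cavity mode. Braak expressed its regular spectrum through the zeros of a G function \cite{Braak}, which Chen \textit{et al.} rederived with extended coherent states \cite{Chen}. Multiplying this function by a reciprocal Gamma function brings in the exceptional eigenvalues as well \cite{LiB,KRW}. For one qubit, levels of equal parity never cross.

Less is known for $N$ equivalent qubits, that is, for the Dicke model. Wang \textit{et al.} \cite{Wang} found a scalar G function for $N=2$. They concluded that its exceptional solutions are nondegenerate and that there are none at integer energy. Braak treated $N=3$ with a $6\times6$ determinant \cite{Braak3}, and He, Duan and Chen gave a determinant of size $\lceil N/2\rceil$ for all $N$ \cite{He}. These functions have poles, at which separate conditions are needed. Moreover, the series of Refs.~\cite{Wang,He} are summed on or beyond their circles of convergence, and the truncations in Ref.~\cite{He} have extra zeros that must be discarded numerically.

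Whether two levels of the same parity and total spin can cross has also been unsettled. Braak predicted such degeneracies for $N=3$, but had neither a proof nor a numerical example \cite{Braak3}. Reference~\cite{He} argued that true crossings are excluded and that at most fragile contacts can occur. The known crossings within a parity subspace involve inequivalent qubits or the decoupled singlet \cite{Chil,Peng,Lin}.

In this work, we construct for every $N$ a G function that has no poles, uses only convergent series, and gives every eigenvalue with its multiplicity. We also prove that equal-parity crossings exist for every $N\ge2$. For $N=2$ we characterize all of them.

Section 2 contains the construction of the G function and the proof that it is complete. Section 3 deals with exceptional solutions and crossings, and Section 4 summarizes the results.

\section{The G-function}

In units $\hbar=\omega=1$, and in the rotated frame of Ref.~\cite{Wang}, the Hamiltonian is
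\begin{equation}
H=d^\dagger d+g(d^\dagger+d)J_z-\Delta J_x ,\qquad g>0 .
\end{equation}
We take total spin $j=N/2$, since the other spin sectors are the same model with smaller $N$. The spin states are $|m\rangle$, and
\[
c_m=\langle m+1|J_x|m\rangle=\tfrac12\sqrt{j(j+1)-m(m+1)} .
\]
The operator $H$ is self-adjoint on the domain of $d^\dagger d$, its resolvent is compact, and finite sums of Fock states form a core. It commutes with the parity $|m\rangle|l\rangle\mapsto(-1)^l|-m\rangle|l\rangle$. Throughout we work in the subspace of parity $\epsilon=(-1)^p$, with $p=0$ or $1$, and $l\equiv p$ means congruence modulo 2.

At $\Delta=0$ the levels in this subspace are
\begin{equation}\label{base}
l-g^2m^2\quad(m>0),\qquad\text{and, for even }N,\quad l\equiv p\quad(m=0),
\end{equation}
where $l=0,1,2,\dots$. We call these energies baselines. An eigenvalue that lies on a baseline is called exceptional.

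In the Bargmann representation \cite{Barg}, $d^\dagger=z$ and $d=\partial_z$, so the Schr\"odinger equation reads
\begin{equation}\label{ode}
(z+gJ_z)\varphi'+B\varphi=0,\qquad B=gzJ_z-\Delta J_x-E .
\end{equation}
Its finite singular points are $z=-gm$. Solved for $\varphi'$, the system has bounded coefficients at infinity. Every entire solution therefore grows at most exponentially and is an eigenstate.

First, we expand at the origin, as in Refs.~\cite{Wang,He}. For $\varphi=\sum_n\mathbf a_nz^n$,
\begin{equation}\label{reca}
g(n+1)J_z\mathbf a_{n+1}=(E-n+\Delta J_x)\mathbf a_n-gJ_z\mathbf a_{n-1},
\qquad a_{-m,n}=\epsilon(-1)^na_{m,n}.
\end{equation}
The rows $m\ne0$ determine $a_{m,n+1}$. For even $N$, the row $m=0$ gives $a_{0,n}=2c_0\Delta a_{1,n}/(n-E)$ if $n\equiv p$, and $a_{0,n}=0$ otherwise. The free data are thus the $\lceil N/2\rceil$ numbers $a_{m,0}$ with $m>0$. Let $\varphi^{(m')}$ be the solution with $a_{m,0}=\delta_{mm'}$.

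At the other singular points we use the adjoint equation
\begin{equation}\label{adj}
[(z+gJ_z)\chi]'=B\chi .
\end{equation}
Since $B$ is a symmetric matrix, the pairing
\[
W(\chi,\varphi)=\chi^T(z+gJ_z)\varphi
\]
of solutions of Eqs.~(\ref{adj}) and (\ref{ode}) does not depend on $z$. It plays the role of the Wronskians in Ref.~\cite{MPS}. For each $m>0$, put $s=z+gm$ and $x=E+g^2m^2$, and set
\begin{equation}\label{chi}
\chi^{(m)}=\sum_{n\ge0}\boldsymbol\xi_nf_n,\qquad
f_n=\frac{s^{n-x-1}}{\Gamma(n-x)},\qquad \boldsymbol\xi_0=|m\rangle ,
\end{equation}
with $0<\arg s<\pi$. Using $f_n'=f_{n-1}$ and $sf_n=(n-x)f_{n+1}$, Eq.~(\ref{adj}) becomes
\begin{equation}\label{recxi}
g(m-J_z)\boldsymbol\xi_{n+1}=[n-g^2m(m-J_z)+\Delta J_x]\boldsymbol\xi_n-g(n-1-x)J_z\boldsymbol\xi_{n-1},
\end{equation}
with $\boldsymbol\xi_{-1}=0$. The rows $m'\ne m$ determine $\xi_{m',n+1}$. Row $m$ holds identically for $n=0$, and for $n\ge1$ it determines $\xi_{m,n}$ after a division by $n$. All coefficients are therefore polynomials in $E$ and $\Delta$.

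For large $n$, both $\mathbf b_n=\mathbf a_n$ and $\mathbf b_n=\boldsymbol\xi_n/n!$ satisfy
\[
\|\mathbf b_{n+1}\|\le(r_0^{-1}+C/n)\|\mathbf b_n\|+(C/n)\|\mathbf b_{n-1}\| ,
\]
where $r_0$ is the distance from the expansion point to the nearest other singular point. The constant $C$ is locally uniform in $E$ and $\Delta$. Both series thus converge within the distance $r_0$, locally uniformly in the parameters.

The functions $\varphi^{(m')}$ and $s^{x+1}\chi^{(m)}$ continue to the plane slit along real $|\zeta|\ge g/2$, where $\zeta=z$ or $s$ respectively. The map $\zeta=gw/(1+w^2)$ takes the unit disc onto this slit plane. Re-expanded in powers of $w$, all the series therefore converge at any common point of the upper half plane. We define
\begin{equation}\label{G}
G_\epsilon(E)=\gamma(E)\det M(E),\qquad
M_{mm'}=W(\chi^{(m)},\varphi^{(m')})\quad(m,m'>0),
\end{equation}
where $\gamma=1$ for odd $N$ and $\gamma=1/\Gamma(\frac{p-E}2)$ for even $N$.

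The matrix $M$ can be singular only for even $N$ and $E=n\equiv p$. The singularity enters through the single coefficient $a_{0,n}$, so it is a simple pole whose residue has rank at most one. Hence $\det M$ has at most a simple pole, which $\gamma$ cancels. Thus $G_\epsilon$ is entire in $E$ and $\Delta$.

We now identify its zeros, first at a point $E_0$ off the baselines. Near $z=-gm$, the Taylor recurrence for Eq.~(\ref{ode}) has $N$ free initial values and divides only by the nonzero numbers $n-x$, apart from factors independent of $E$. It gives $N$ independent holomorphic solutions $h_i$, analytic in $E$ near $E_0$.

The constant $W(\chi^{(m)},h_i)$ equals $s^{-x}$ times a function holomorphic at $s=0$. It must vanish, because $x\notin\{0,1,2,\dots\}$. On the other hand $\chi^{(m)}\ne0$, so there is a solution $\psi$, analytic in $E$, with $W(\chi^{(m)},\psi)=1$. Every solution can then be written as
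\begin{equation}\label{local}
\varphi=\sum_{i=1}^Nk_ih_i+W(\chi^{(m)},\varphi)\,\psi .
\end{equation}
In particular, $\varphi$ is holomorphic at $-gm$ exactly when $W(\chi^{(m)},\varphi)=0$.

If $M(E_0)\mathbf v=0$, the solution $\varphi=\sum v_{m'}\varphi^{(m')}$ therefore extends across the whole negative real axis. By parity it also extends across the positive axis, so it is entire. Conversely, every eigenstate arises in this way. The kernel of $M(E_0)$ is thus isomorphic to the eigenspace.

Suppose that the order of the zero of $\det M$ exceeded the dimension of this kernel. By the Smith normal form, there would be an analytic vector $\mathbf v(E)$ with $\mathbf v(E_0)\ne0$ and $M\mathbf v=O((E-E_0)^2)$. By Eq.~(\ref{local}) and parity, both $\varphi_0=\varphi|_{E_0}$ and $\varphi_1=\partial_E\varphi|_{E_0}$ would be entire. They grow at most exponentially and satisfy $(H-E_0)\varphi_1=\varphi_0$. Then $\|\varphi_0\|^2=\langle(H-E_0)\varphi_0,\varphi_1\rangle=0$, a contradiction. Off the baselines, the order of each zero therefore equals the multiplicity of the eigenvalue.

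The baselines are handled by continuity. At $\Delta=0$ the matrix $M$ is diagonal. The $m$-th components of $\varphi^{(m)}$ and $\chi^{(m)}$ are $e^{-gmz}(s/gm)^x$ and $s^{-x-1}e^{gms}/\Gamma(-x)$, so
\begin{equation}\label{G0}
G_\epsilon\big|_{\Delta=0}=\gamma(E)\prod_{m>0}\frac{e^{g^2m^2}(gm)^{-E-g^2m^2}}{\Gamma(-E-g^2m^2)} .
\end{equation}
Its zeros are the levels (\ref{base}), with the correct multiplicities.

Fix $g$ and a baseline $E_*$. Let $\omega(\Delta)$ be the order of vanishing of $G_\epsilon$ at $E_*$ minus the multiplicity of $E_*$ as an eigenvalue. In a small disc about $E_*$, the total number of zeros is locally constant in real $\Delta$ by Rouch\'e's theorem. The same is true of the total number of eigenvalues. The two counts agree away from $E_*$, so $\omega$ is locally constant. Equation~(\ref{G0}) gives $\omega(0)=0$, and hence $\omega$ vanishes identically. We have proved the following.

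\medskip\noindent\textbf{Theorem 1.} \textit{For all $N\ge1$, $g>0$ and real $\Delta$, the function $G_\epsilon(E)$ is entire. Its zeros are exactly the eigenvalues of parity $\epsilon$, and the order of each zero equals the multiplicity of the eigenvalue.}
\medskip

For two qubits no determinant or re-expansion is needed. Let $a(z)$ and $b(z)$ be the components $m=1$ and $m=0$ of $\varphi^{(1)}$. Their Taylor coefficients are the $a_n$ and $b_n$ of Ref.~\cite{Wang}. Evaluating $W$ at $z=-g/2$, with $x=E+g^2$, gives
\begin{equation}\label{G2}
G_\epsilon(E)=\frac1{\Gamma(\frac{p-E}2)}\sum_{n\ge0}\frac{(g/2)^{n-x}}{\Gamma(n-x)}
\Big[u_n\,a(-\tfrac g2)-v_n\,b(-\tfrac g2)-3\epsilon w_n\,a(\tfrac g2)\Big].
\end{equation}
Here $u_0=1$, $v_0=w_0=0$, and
\begin{align*}
gv_{n+1}&=(n-g^2)v_n+\tfrac\Delta{\sqrt2}(u_n+w_n),\\
2gw_{n+1}&=(n-2g^2)w_n+\tfrac\Delta{\sqrt2}v_n+g(n-1-x)w_{n-1},\\
nu_n&=g(n-1-x)u_{n-1}-\tfrac\Delta{\sqrt2}v_n .
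\end{align*}
Every series in Eq.~(\ref{G2}) is summed at half the distance to the nearest singular point, and so converges geometrically.

The G function of Ref.~\cite{Wang} uses $\sum_ka_k(-g)^k$ instead. If $x<0$ is not an integer and $E$ is not an eigenvalue, $a(z)$ diverges as $(z+g)^x$ at $z=-g$. By Abel's theorem that sum then does not converge.

\section{Solutions and discussions}

From now on $\Delta>0$.

\medskip\noindent(1) \textsl{Exceptional solutions at $E=n-g^2m^2$, $m>0$.} By Theorem 1, the necessary and sufficient condition is simply $G_\epsilon(n-g^2m^2)=0$. The first $n+1$ terms of Eq.~(\ref{chi}) drop out at this energy, and no separate construction is required. This remains true when several baselines coincide.

\medskip\noindent(2) \textsl{Two qubits: exceptional solutions and crossings at $E=n$.} Write the components $m=1,0,-1$ of a state in the Fock basis as $\alpha_l/\sqrt2$, $\beta_l$ and $\epsilon(-1)^l\alpha_l/\sqrt2$. Then $\beta_l=0$ for $l\not\equiv p$, and
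\begin{align}
(l-E)\alpha_l+g\big(\sqrt l\,\alpha_{l-1}+\sqrt{l+1}\,\alpha_{l+1}\big)&=\Delta\beta_l,\label{al}\\
(l-E)\beta_l&=\Delta\alpha_l\qquad(l\equiv p).\label{be}
\end{align}
Unless $E$ is an integer $n\ge0$ with $n\equiv p$, these equations determine the state from $\alpha_0$. The level is then nondegenerate.

Now let $E=n\equiv p$. Equation~(\ref{be}) forces $\alpha_n=0$, and row $n$ of Eq.~(\ref{al}) merely fixes $\beta_n$. The remaining equations split into a part with $l<n$ and a part with $l>n$. In terms of $\eta^\pm_k=(\mp1)^k\sqrt k\,\alpha_{n\pm k}$, they read
\[
(1-K_\pm)\eta^\pm=0,
\]
where $1\le k\le n$ for $K_-$ and $k\ge1$ for $K_+$. The symmetric tridiagonal matrices $K_\pm$ have diagonal entries $\Delta^2/k^2$ for even $k$ and $0$ for odd $k$. Their off-diagonal entries are
\begin{equation}
(K_-)_{k,k+1}=g\sqrt{\frac{n-k}{k(k+1)}},\qquad
(K_+)_{k,k+1}=g\sqrt{\frac{n+k+1}{k(k+1)}} .
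\end{equation}
The entries of $K_+$ tend to zero, so it is compact. Square-summable solutions correspond exactly to eigenstates. The multiplicity of $E=n$ is therefore
\begin{equation}\label{mult}
\dim\ker(1-K_-)+\dim\ker(1-K_+),
\end{equation}
and each term is $0$ or $1$.

The first kernel gives a state with at most $n$ photons, of the type found in Refs.~\cite{Peng,Lin}. The second gives a state with at least $n$ photons. A degeneracy requires both to exist at once.

Let $gC_\pm$ be the block of $K_\pm$ that maps even sites to odd sites. Eliminating the odd sites makes $1-K_\pm$ congruent to the direct sum of an identity matrix and
\[
1-\Delta^2X-g^2Y_\pm,\qquad X=\mathrm{diag}(2^{-2},4^{-2},\dots),\quad Y_\pm=C_\pm^TC_\pm .
\]
The matrices $Y_\pm$ are tridiagonal with nonzero off-diagonal entries. They are positive definite because $C_\pm$ is triangular with nonzero diagonal. The size of $Y_-$ is $r=\lfloor n/2\rfloor$.

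For $0\le t\le1$, the eigenvalues $\lambda^\pm_1(t)>\lambda^\pm_2(t)>\dots>0$ of $(1-t)X+tY_\pm$ are thus simple and analytic in $t$. It follows that $E=n$ is an eigenvalue exactly on the arcs
\begin{equation}\label{arcs}
(g^2,\Delta^2)=\frac{(t,1-t)}{\lambda_i^\pm(t)},\qquad0<t<1 .
\end{equation}
There are $r$ arcs with the lower sign and infinitely many with the upper sign. Arcs of the same sign are disjoint, and the $i$-th arc of either sign starts at $g=0$, $\Delta=2i$. Exceptional solutions at integer energy therefore do exist, contrary to Ref.~\cite{Wang}.

To see that arcs of opposite sign intersect, we compare their other ends. Let $y_i=1/\lambda_i^-(1)$, and take $\Delta=0$ and $g^2=y_i$. The operator $d^\dagger d+g(d^\dagger+d)-n$ has eigenvalues $l-y_i-n$, of which $n+\lceil y_i\rceil$ are negative. Imposing $\alpha_n=0$ removes at most one negative direction. (Batchelor and Li use this codimension-one principle to compare the two parities of one qubit \cite{BL}.) The restricted quadratic form is
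\[
\langle\eta^+,(1-K_+)\eta^+\rangle-\langle\eta^-,(1-K_-)\eta^-\rangle .
\]
Here $1-K_-$ has $i-1$ negative eigenvalues and one zero eigenvalue, so the second term supplies $n-i$ negative directions. Hence $1-K_+$ has at least $i+\lceil y_i\rceil-1$ negative eigenvalues. For each $i'$ with $i<i'\le i+\lceil y_i\rceil-1$, we obtain
\[
\lambda_{i'}^+(1)>\lambda_i^-(1),\qquad
\lambda_{i'}^+(0)=(2i')^{-2}<(2i)^{-2}=\lambda_i^-(0).
\]
The two arcs must then meet at some $0<t<1$. Altogether there are at least $\sum_i(y_i-1)$ distinct intersections.

Their number is finite. Indeed, $\lambda^+_{i'}\to0$ uniformly in $t$ as $i'\to\infty$, so only finitely many pairs of arcs can meet. No analytic function $\lambda_{i'}^+-\lambda_i^-$ vanishes identically: for $i\ne i'$ it is nonzero at $t=0$, and for $i=i'$ its derivative there is a diagonal entry of $Y_+$ minus the smaller corresponding entry of $Y_-$.

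It remains to find $S_n=\sum_iy_i$. At $\Delta=0$ and $E=n$, the solution of Eq.~(\ref{al}) with $\alpha_0=1$ is $e^{-gz}(1+z/g)^{n+g^2}$ in Bargmann form. The matrix $1-K_-$ is singular exactly when the coefficient of $z^n$ vanishes. Writing $[u^k]$ for the coefficient of $u^k$, the $y_i$ are thus the roots of
\[
[u^n]\,(1+u)^{n+y}e^{-yu}=\sum_{l=0}^r\frac{(-y/2)^l}{l!}\,[u^{n-2l}]\,(1+u)^nf(u)^l .
\]
Here $f=2[u-\ln(1+u)]/u^2$, so $\ln f=-\frac23u+\frac5{18}u^2-\frac{67}{405}u^3+\dots$. The two leading coefficients give
\begin{equation}\label{Sn}
S_n=2r\,\frac{[u^{n-2r+2}](1+u)^nf^{r-1}}{[u^{n-2r}](1+u)^nf^r}=
\begin{cases}
\dfrac{n(8n^2+3n-2)}{36},&n\text{ even},\\[8pt]
\dfrac{(n-1)(80n^3-30n^2-89n-3)}{540(2n+1)},&n\text{ odd}.
\end{cases}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \textit{For two equivalent qubits and $g,\Delta>0$, a triplet level of parity $(-1)^p$ is degenerate within its parity subspace if and only if $E=n\equiv p$ is an integer and $(g,\Delta)$ lies on two arcs (\ref{arcs}) of opposite sign. The multiplicity is then two. For each $n\ge2$ the number of such points is finite and at least $S_n-\lfloor n/2\rfloor$. This bound is asymptotic to $2n^3/9$ for even $n$ and to $2n^3/27$ for odd $n$.}
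\medskip

Such a crossing occurs already at $E=2$. The arc of $K_-$ is then $2g^2+\Delta^2=4$, in agreement with Ref.~\cite{Peng}. The corresponding formula of Ref.~\cite{Wang} has the opposite sign of $g^2$.

The crossing can be located by hand. Truncate the equations for $\alpha_{2+k}$ at any large $k$ and eliminate downwards. The pivots are
\[
\delta_k=k-\frac{1+(-1)^k}{2}\,\frac{\Delta^2}k-\frac{g^2(k+3)}{\delta_{k+1}} .
\]
For $0.9\le g^2\le1$ on the arc, downward induction gives $k-2\le\delta_k\le k$ for $k\ge8$. Four more steps give positive pivots, with $\delta_4\in[1.52,1.55]$ at $g^2=0.9$ and $\delta_4\in[1.15,1.21]$ at $g^2=1$. The signs of $(\delta_3,\delta_2,\delta_1)$ are then $(-,+,+)$ and $(-,+,-)$ respectively. The number of negative eigenvalues of $1-K_+$ thus changes from one to two. Two even triplet levels therefore coincide at $E=2$ for some $g^2\in[0.9,1]$ with $\Delta^2=4-2g^2$.

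\medskip\noindent(3) \textsl{Crossings for three or more qubits.} The splitting used above is special to $N=2$. For $N\ge3$ we isolate two resonant levels high in the spectrum, and show that their exact effective Hamiltonian can be made to vanish.

Write $H=H_0-\Delta V$ with $V=J_x$. Let $D(g)=e^{g(d^\dagger-d)}$, with Fock matrix elements $D_{l'l}$. The eigenstates of $H_0$ belonging to the levels (\ref{base}) are
\[
|m,l\rangle=\tfrac1{\sqrt2}\big[\,|m\rangle D(-gm)|l\rangle+\epsilon(-1)^l|-m\rangle D(gm)|l\rangle\,\big]\qquad(m>0),
\]
and $|0,l\rangle=|0\rangle|l\rangle$ with $l\equiv p$. Up to transposition, the nonzero elements of $V$ are
\begin{equation}\label{V}
\langle m+1,l'|V|m,l\rangle=\tilde c_mD_{l'l},\qquad
\langle\tfrac12,l'|V|\tfrac12,l\rangle=\epsilon(-1)^lc_{-1/2}D_{l'l},
\end{equation}
where $\tilde c_0=\sqrt2c_0$ and $\tilde c_m=c_m$ for $m>0$.

Choose an integer $q$ with $N/2<q<N$ as follows. For odd $N$, it is the power of two in this range. For even $N$, it is any prime in this range, which exists by Bertrand's postulate. Put $\mu=(q-1)/2$, take $n\equiv p$, and consider
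\[
|1\rangle=|\mu,n\rangle,\qquad|2\rangle=|\mu+1,n+1\rangle .
\]
Their unperturbed energies differ by $E_2-E_1=1-qg^2$, which vanishes at $g_*=q^{-1/2}$.

No other level is resonant with them at $g_*$. For $m=\mu+h$ we have $m^2-\mu^2=h(h-1)+hq$. Since $q$ is a prime power and $|h|,|h-1|<q$, this is divisible by $q$ only for $h=0,1$.

Let $P$ project onto the two states, and let $R$ be $(E-H_0)^{-1}$ on their orthogonal complement and zero on their span. For $g$ near $g_*$ and $E$ near $E_1$, uniformly in $n$,
\begin{equation}\label{Rb}
|\langle m,l|R|m,l\rangle|\le\frac C{1+|l-n|} .
\end{equation}

We need the large-$n$ behaviour of $D_{l'l}$. It is the source of the oscillating eigenvalue corrections known for one qubit \cite{BZ}. We use
\[
D_{l+k,l}=(-1)^kD_{l,l+k}=\sqrt{\frac{l!}{(l+k)!}}\;g^ke^{-g^2/2}L_l^{(k)}(g^2)\qquad(k\ge0)
\]
and Hilb's formula (Theorem 8.22.4 of Ref.~\cite{Sz}). For fixed $k\ge0$, uniformly for bounded $y>0$, that formula states
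\[
e^{-y/2}y^{k/2}L_l^{(k)}(y)=\frac{(l+k)!}{l!\,\bar l^{\,k/2}}\,\mathcal J_k\big(2\sqrt{\bar ly}\,\big)+O(l^{k/2-3/4}),
\]
where $\bar l=l+(k+1)/2$ and $\mathcal J_k$ is the Bessel function. Put $\rho=2g\sqrt{n+1/2}$ and write $\rho=\pi/4+\theta$ modulo $2\pi$. For fixed $k$ and $k'$ it follows that
\begin{equation}\label{Das}
\sqrt\rho\,D_{n+k,n+k'}=\sqrt{2/\pi}\,\cos[\theta-(k-k')\pi/2]+o(1).
\end{equation}
All limits below are uniform for $g$ near $g_*$ and for the other parameters in compact sets.

Sums over $k$ are obtained from
\[
\Phi(t)=\sum_kD_{n+k,n}^2e^{-ikt}=\langle n|D(-g)D(ge^{-it})|n\rangle
=e^{-ig^2\sin t}\mathcal J_0(2\rho|\sin\tfrac t2|)+O(\rho^{-3/2}).
\]
Here $D(\zeta)=e^{\zeta d^\dagger-\bar\zeta d}$, and the last step uses the product rule for displacements and Hilb's formula with $k=0$. For smooth $f$,
\[
\rho\int_0^\pi f(t)\,\mathcal J_0(2\rho\sin\tfrac t2)\,dt=f(0)+f(\pi)\sin2\rho+o(1).
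\]
The first term follows by substituting $u=2\sin(t/2)$ near $t=0$ and integrating by parts, since $\int_0^\infty\mathcal J_0=1$. The second is the contribution of the only stationary point, $t=\pi$, once the large-argument form of $\mathcal J_0$ is inserted.

The even and odd $k$ are selected by $[\Phi(t)\pm\Phi(t+\pi)]/2$. We also have
\[
\frac1{\nu-k}=\frac i{(-1)^ke^{i\pi\nu}-1}\int_0^\pi e^{i(\nu-k)t}dt .
\]
Combining these formulas with $\sin2\rho=\cos2\theta$ gives
\begin{equation}\label{sums}
\rho\sum_{k\ \rm even}\frac{D_{n+k,n}^2}{\nu-k}\to\cos^2\theta\,\cot\frac{\pi\nu}2,\qquad
\rho\sum_{k\ \rm odd}\frac{D_{n+k,n}^2}{\nu-k}\to-\sin^2\theta\,\tan\frac{\pi\nu}2 ,
\end{equation}
locally uniformly for complex noninteger $\nu$. By Eq.~(\ref{Das}), each term converges to the corresponding partial fraction of the limit. If one pole term is removed from both sides, the maximum principle extends the convergence to that integer. Differentiating at $\nu=1/2$ and subtracting the terms with $|k|\le\kappa$ also gives
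\begin{equation}\label{tail}
\limsup_{n\to\infty}\ \rho\sum_{|k|>\kappa}\frac{D_{n+k,n}^2}{k^2}\le\frac C\kappa .
\end{equation}
The same formulas hold with $n+1$ in place of $n$, which changes $\rho$ by $o(1)$.

These estimates control all orders in $\Delta$. Let $U_i=\sqrt\rho\,RV|i\rangle$ for $i=1,2$, and let $P_\kappa$ project onto the states with $|l-n|\le\kappa$. By Eqs.~(\ref{Rb}), (\ref{Das}) and (\ref{tail}), the vectors $U_i$ are bounded and
\[
\|P_\kappa VP_\kappa\|\to0,\qquad\|(1-P_\kappa)R\|\le C/\kappa,\qquad
\limsup_{n\to\infty}\|(1-P_\kappa)U_i\|^2\le C/\kappa .
\]
Since $\|V\|\le j$, letting first $n$ and then $\kappa$ tend to infinity yields
\begin{equation}\label{small}
\|RVR\|\to0,\quad\|RVU_i\|\to0,\quad\langle U_{i'},VU_i\rangle\to0,\quad\langle i'|VU_i\rangle\to0 .
\end{equation}
In particular, $(1+\Delta RV)^{-1}=(1-\Delta RV)(1-\Delta^2RVRV)^{-1}$ exists and is uniformly bounded for large $n$.

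We may therefore eliminate all the other states exactly. The multiplicity of $E$ equals the nullity of the real symmetric $2\times2$ Schur complement
\[
F=P\big[H_0-E-\Delta V+\Delta^2V(1+\Delta RV)^{-1}RV\big]P .
\]
It depends continuously on the parameters, because $R$ is compact and $V$ is strongly continuous in $g$. Insert $(1+Z)^{-1}=1-Z+Z(1+Z)^{-1}Z$ with $Z=\Delta RV$. Equation~(\ref{small}) then gives
\begin{equation}\label{F}
F=P[H_0-E-\Delta V+\Delta^2VRV]P+o(\rho^{-1}),\qquad PVRVP=o(\rho^{-1/2}).
\end{equation}
A double eigenvalue is a solution of the three equations $F_{12}=F_{11}=F_{22}=0$.

Fix any $\Delta_0>0$, and put $\rho_n^*=2g_*\sqrt{n+1/2}$. We parametrize $g$ by $\rho=\rho_n+\theta$, with numbers $\rho_n\in\pi/4+2\pi\mathbb Z$ to be chosen.

First let $N\ge4$, so that $q\ge3$ and $\mu\ge1$. The sequence $\rho_n^*$, $n\equiv p$, tends to infinity with increments tending to zero. For any prescribed $\tau$, we can thus arrange $2(\rho_n^*-\rho_n)\to\tau$ along a subsequence. Then $\rho(1-qg^2)\to\tau-2\theta$. With $E=E_1+e/\rho$, Eqs.~(\ref{V}), (\ref{Das}), (\ref{sums}) and (\ref{F}) give
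\begin{equation}\label{lim}
\begin{aligned}
\sqrt\rho\,F_{12}&\to-\sqrt{2/\pi}\,c_\mu\Delta\sin\theta,\\
\rho F_{11}&\to-e+\Delta^2\sigma_1(\theta),\\
\rho F_{22}&\to-e+\tau-2\theta+\Delta^2\sigma_2(\theta).
\end{aligned}
\end{equation}
The functions $\sigma_i=\lim\rho\langle i|VRV|i\rangle$ are linear combinations of $\cos^2\theta$ and $\sin^2\theta$.

At $\theta=0$ only the even sums in Eq.~(\ref{sums}) contribute. State $|1\rangle$ couples to $m=\mu+1$ with $\nu=1$, and to $m=\mu-1$ with $\nu=-1+2/q$. State $|2\rangle$ couples to $m=\mu$ with $\nu=-1$, and to $m=\mu+2$ with $\nu=1+2/q$. The terms omitted from $R$ have odd $k$. If $\mu=1$, the states with $m=0$ are precisely those with even $k$, because $n\equiv p$. Since $\cot(\pm\pi/2)=0$, we find
\[
\sigma_1(0)=-\tilde c_{\mu-1}^{\,2}\tan\frac\pi q,\qquad
\sigma_2(0)=-c_{\mu+1}^2\tan\frac\pi q .
\]
These differ, because $\tilde c_{\mu-1}>c_{\mu+1}\ge0$. Choose $\tau=\Delta_0^2[\sigma_1(0)-\sigma_2(0)]$. The limit map (\ref{lim}) then vanishes at $(\theta,e,\Delta)=(0,\Delta_0^2\sigma_1(0),\Delta_0)$. Its Jacobian there is a nonzero multiple of $\sigma_2(0)-\sigma_1(0)$.

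For $N=3$ we have $q=2$, $\mu=1/2$ and $c_{-1/2}=1$, and the first-order diagonal term in Eq.~(\ref{V}) dominates. Choose $\rho_n$ so that $2(\rho_n^*-\rho_n)/\sqrt{\rho_n^*}\to\tau$, and put $E=E_1+e/\sqrt\rho$. The limit of $\sqrt\rho\,F_{12}$ is unchanged, while
\[
\sqrt\rho\,F_{11}\to-e-\sqrt{2/\pi}\,\Delta\cos\theta,\qquad
\sqrt\rho\,F_{22}\to-e+\tau .
\]
For $\tau=-\sqrt{2/\pi}\,\Delta_0$, this map vanishes at $(0,\tau,\Delta_0)$, again with nonzero Jacobian.

In both cases the limit map has Brouwer degree $\pm1$ on every small ball about its zero. By uniform convergence, the exact map has the same degree for large $n$ in the chosen sequence. It therefore has a zero in the ball. Since $\tau\ne0$, the corresponding couplings differ from $g_*$, although they tend to it.

\medskip\noindent\textbf{Theorem 3.} \textit{Let $N\ge3$, let $q$ be as above, and fix either parity and any $\Delta_0>0$. There are infinitely many distinct points $(g_i,\Delta_i)\to(q^{-1/2},\Delta_0)$ at which $H$ has a doubly degenerate eigenvalue of that parity and of total spin $N/2$. These eigenvalues tend to infinity.}
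\medskip

These crossings are stable. Because the degree is nonzero, a sufficiently small bounded real perturbation that conserves parity and total spin can move one of them but cannot remove it.

A resonance is also necessary for crossings of unbounded energy to accumulate. Suppose that $g_0^2(m^2-m'^2)\notin\mathbb Z$ for all $0\le m'<m\le j$. For $g$ near $g_0$, the baselines can be enclosed in disjoint discs of fixed radius. Outside these discs, the argument leading to Eq.~(\ref{small}) applies to the full resolvent $R=(E-H_0)^{-1}$ and gives $\|RVR\|\to0$ as $\mathrm{Re}\,E\to\infty$. For bounded $\Delta$, all high eigenvalues therefore stay inside the discs. Each high disc contains exactly one, as it does at $\Delta=0$.

\section{Conclusions}

Pairing the solutions at the origin with solutions of the adjoint equation gives an entire G function for any number of equivalent qubits. Its zeros reproduce the whole spectrum with multiplicities. For two qubits it is the geometrically convergent scalar expression (\ref{G2}).

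The one-qubit QRM is the only member of this family without crossings of equal parity and equal total spin. For two qubits, the crossings are the intersections of two families of exceptional solutions at integer energy, and one already occurs at $E=2$. For $N\ge3$ they exist near every qubit splitting, which proves the prediction of Ref.~\cite{Braak3} and extends it to all larger $N$. We have not determined whether the count $\sum_i(\lceil y_i\rceil-1)$ for two qubits is exact, nor where the lowest crossing lies for $N\ge3$.

\end{document}
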